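# Collapsing Dynamic Logic: Wildcards Cannot Replace Recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regular program with *wildcard* (random) assignment can guess any element of a structure, but can store only boundedly many. Harel, Kozen and Tiuryn left open whether the resulting logic DL(wild) subsumes any of the dynamic logics with unbounded memory, such as the logic of recursive programs. We show that it subsumes none of them. This holds for every vocabulary with two unary function symbols or one function symbol of higher arity, even with rich tests and even over finite structures.

The separation follows from a collapse theorem. We construct an infinite structure, generated from one constant by two permutations, on which all of transitive closure logic is equivalent to first-order logic. The construction rests on two operations. *Lifting* combines an arbitrary structure with a finite block, and *register elimination* chooses the block so that a given program loses one register. The resulting structure has a decidable theory, yet is expressive in the sense of Cook for nondeterministic regular programs.

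## 1 Introduction

Ever since Paterson and Hewitt [17] showed that recursion schemes cannot be translated into flowcharts, programming constructs have been compared by what they can do over arbitrary data. Dynamic Logic (DL) gives this comparison a logical form. One logic is *reducible* to another if each of its formulas has an equivalent there. Separating logics is harder than separating programs, because quantifiers and negation may describe a computation that no single program performs. Many of the basic comparisons were settled in the 1980s [1, 15, 20, 21], but the relation between unbounded *memory* and unbounded *nondeterminism* was only partly resolved.

**Dynamic Logic with Wildcards.** The assignment $x:={?}$ sets $x$ to an arbitrary value. Adding it to regular programs increases expressive power [15], and the resulting logic DL(wild) is not reducible even to the logic of r.e. programs. Harel, Kozen and Tiuryn [11, Ch. 15] record the converse as open: is any of the logics with unbounded memory reducible to DL(wild)? These are the logics DL(stk) of recursive programs, DL(array) and DL(r.e.), together with their deterministic variants.

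**Unwinding.** The classical way to separate two such logics is to find a structure on which all loops of the weaker language can be cut off after boundedly many iterations. The weaker logic then collapses to first-order logic. This cannot work for nondeterministic programs on an infinite structure generated by finitely many unary functions, where a single loop reaches every element. We therefore need a structure on which loops run arbitrarily long but have first-order effects.

**Contribution.** We construct such a structure from two operations.

- *Lifting* (Section 5) replaces every element of a structure $X$ by a finite block. First-order definability transfers in both directions between $X$ and its lift.
- *Register elimination* (Section 6) chooses the block for a given nondeterministic program with $k$ registers. On the lift of any $X$, reachability for this program reduces to reachability for a program with $k-1$ registers on $X$.

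Iterating these operations yields an infinite structure, and a family of finite ones, on which transitive closure logic FO(TC) collapses to first-order logic (Theorem 16). The collapse covers arbitrary nesting and negation. Since a deterministic recursive program defines a linear order on the same structures, the open question has a negative answer (Theorem 18).

**Overview.** Section 2 presents the recursive program, and Section 3 discusses related work. Section 4 introduces our structures and logics. Sections 5 and 6 develop the two operations. Section 7 proves the collapse, and Section 8 derives the separation. Appendix A proves the combinatorial lemma that supplies the blocks.

## 2 Motivation: Breadth-First Search

Consider a structure generated from a constant $c$ by unary functions $x\mapsto xa$ and $x\mapsto xb$. Its breadth-first enumeration starts with $e_0=c$. The element $e_{n+1}$ is the first of $e_0a,e_0b,\dots,e_na,e_nb$ that is not among $e_0,\dots,e_n$, if there is one. As observed by Urzyczyn [23], recursion can perform such an enumeration without counters:

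```
next(x):                                  seen(w,x):
  y := c                                    z := c
  loop                                      while z ≠ w and z ≠ x do
    if not seen(ya,x) then return ya          z := next(z)
    if not seen(yb,x) then return yb        return (z = w)
    if y = x then return x
    y := next(y)
```

The call `next`$(e_n)$ invokes `next` only on elements $e_i$ with $i<n$. By induction, it terminates and returns $e_{n+1}$ whenever that element exists. Hence `seen`$(e_i,e_j)$ returns true iff $i\le j$.

Let $\mathit{ord}(w,x)$ be the DL formula stating that `seen`$(w,x)$ returns true. It defines a linear order and uses only a deterministic recursive program. An array program obtains the same order by storing `next` in an array, and an r.e. program obtains it by unfolding the recursion.

**Challenge.** A wildcard program has several ways to imitate this search. It can guess a path to an element, walk backwards, and move several registers in lock-step. It can also use any long path that it manages to retrace as a counter. Rich tests let it negate the results of such computations and iterate again. A separating structure must defeat all of these methods at once.

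## 3 Related Work

**Dynamic Logic.** Tiuryn [21] showed that unbounded memory adds expressive power to DL without wildcards. Berman, Halpern and Tiuryn [1] and Stolboushkin and Taitslin [20] showed that nondeterministic choice adds power to deterministic DL. We treat nondeterministic choice, wildcards and rich tests together.

**Relative Completeness.** Cook's completeness theorem [4] applies to *expressive* structures, in which weakest preconditions are first-order definable. For recursive programs, an infinite expressive structure whose elements are all denoted by closed terms must define arithmetic [3, 14, 23]. Unwinding shows that this fails for deterministic while programs. Corollary 17 shows that it also fails for nondeterministic regular programs with wildcards.

**Transitive Closure Logic.** FO(TC) captures nondeterministic logarithmic space on ordered structures, and is weaker than least fixed-point logic on unordered ones [13]. Our structures give a separation even though fixed-point logic can order them. Grädel and McColm [8] collapse *deterministic* transitive closure on suitable graph classes. Etessami and Immerman [6] order the reachable part of a locally ordered graph in transitive closure logic with an additional number sort. Our result shows that such a sort cannot be dropped.

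Fixed-point logic can collapse to first-order logic despite unbounded inductions [9], but not on model-theoretically tame classes [2]. We obtain such a collapse for FO(TC) on a class of bounded degree.

**Automata on Graphs.** Defeating a multi-pebble automaton one pebble at a time is an idea from the deterministic lower bounds of Cook and Rackoff [5] and Rollik [18]. Hofmann and Ramyaa [12] showed that nondeterministic automata can order the Cook–Rackoff graphs and many other Cayley graphs. Our blocks handle nondeterminism by giving a register so much freedom that its position carries no information.

**Actions of Free Groups.** Olshanskii [16] constructed a highly transitive action of a free group in which all finitely generated subgroups of infinite index have finite orbits. Our distinction between mobile and immobile registers follows the same dividing line. We do not use his theorem, since we need uniform bounds and must control several registers under disequality tests.

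## 4 Mazes and Register Systems

### 4.1 Syntax and Semantics

Let $F$ be the free group on $a,b$, and let $|u|$ be the reduced length of $u\in F$.

**Definition 1 (Maze).** A *pointed $F$-set* is a structure $(X,a,b,c)$ with permutations $a,b$ and an element $c$, called the *root*. We write $xu$ for the induced right action of $u\in F$. It is a *maze* if every element has the form $cu$.

The distance $\operatorname{dist}(x,x')$ is the least $|u|$ with $xu=x'$. The *girth* is the least length of a nontrivial $u$ that fixes some element. We use the inverses of $a$ and $b$ freely in formulas, since they are first-order definable.

Programs of DL(wild) are given by the grammar
$$\alpha,\beta ::= x:=t \mid x:={?} \mid \varphi? \mid \alpha;\beta \mid \alpha\cup\beta \mid \alpha^* .$$
Formulas extend first-order logic with equality by $\langle\alpha\rangle\varphi$, which states that some run of $\alpha$ ends in a state satisfying $\varphi$. We allow *rich tests*, so $\varphi$ in $\varphi?$ may be any formula.

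The logic FO(TC) extends first-order logic by the reflexive transitive closure of definable binary relations on tuples. Every DL(wild) formula translates into FO(TC). Indeed, the input-output relation of a program is defined by structural induction, with transitive closure for $\alpha^*$.

**Definition 2 (Register System).** A *$k$-register system* consists of a finite set $Q$ of states and first-order formulas $\psi_{qq'}(\bar x,\bar x')$ for $q,q'\in Q$, where $\bar x,\bar x'$ are $k$-tuples. On a maze, it has a *step* from the configuration $(q,\bar x)$ to $(q',\bar x')$ iff $\psi_{qq'}(\bar x,\bar x')$ holds. A *run* is a finite sequence of steps. For each pair $q,q'$, the *reachability relation* contains the pairs $(\bar x,\bar x')$ for which there is a run from $(q,\bar x)$ to $(q',\bar x')$.

### 4.2 Elementary Results

We need two facts about first-order logic on mazes.

**Lemma 3 (Quantifier Elimination).** *For every first-order formula one can compute a number $g$ and a quantifier-free formula that is equivalent to it on all mazes of girth greater than $g$.*

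*Proof.* Every atom can be written as $tu=t'$, where $t,t'$ are variables or $c$. Consider $\exists x$ applied to a conjunction of literals. For large girth, an atom $xu=x$ holds iff $u=1$, so such atoms can be removed. If an equation between $x$ and another term remains, substitute for $x$. Otherwise $x$ is subject only to finitely many disequations. These can be satisfied, because a maze of large girth has many elements. ∎

**Lemma 4 (No First-Order Order).** *For every first-order formula $\theta(x,y)$ there is an $m$ such that $\theta$ does not define a linear order on any maze with more than $m$ elements.*

*Proof.* By Gaifman's theorem [7], there is an $\ell$ such that, within one structure, pairs with isomorphic $\ell$-neighbourhoods agree on $\theta$. Mazes have degree at most four, so there are finitely many neighbourhood types. A sufficiently large maze therefore has elements $x,y$ of the same type at distance more than $2\ell+1$ from each other and from $c$. Then $\theta(x,y)$ holds iff $\theta(y,x)$ does. ∎

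## 5 Lifting Mazes

The lift of $X$ has universe $Y\times X\times\Lambda$, for a finite group $Y$ and a finite set $\Lambda$. Most moves change only the $Y$-coordinate. A few special edges of $Y$ also act on the other two.

Let $\Lambda$ be a finite set of *lanes*, with a distinguished lane $\lambda_*$ and a fixed-point-free permutation $\omega$ of order three. For every pointed $F$-set $X$, the following *operations* denote permutations of $Z=X\times\Lambda$. Here $\lambda\ne\mu$ are lanes and $s\in\{1,a^{\pm1},b^{\pm1}\}$.

- The *shift* $[\lambda,\mu,s]$ exchanges $(v,\lambda)$ with $(vs,\mu)$ for all $v\in X$ and fixes all other lanes.
- The *root swap* $[\lambda,\mu]$ exchanges $(c,\lambda)$ with $(c,\mu)$ and fixes everything else.
- The *rotation* maps $(v,\lambda)$ to $(v,\lambda\omega)$.

Shifts and root swaps are involutions.

Let $Y$ be a finite quotient of $F$. Its *edges* are the pairs $(y,s)$ with $s\in\{a,b\}$, leading from the *tail* $y$ to $ys$. For $w\in\{a,b,ab\}$, let $o(w)$ be the order of $w$ in $Y$. A *$w$-cycle* is a closed path spelling $w^{o(w)}$. It traverses no edge twice.

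**Definition 5 (Block).** A *block* $\mathfrak b$ consists of $Y$ and $\Lambda$ as above, together with a labelling of some edges of $Y$, called *special*, by operations. We require:

- **(B1)** Every shift and root swap labels some edge. The rotation labels exactly one edge, which has the form $(y_*,a)$.
- **(B2)** For $w\in\{a,b,ab\}$, every $w$-cycle contains at most one special edge.
- **(B3)** The subgroups $\langle a\rangle$ and $\langle ab\rangle$ of $Y$ intersect trivially.

**Definition 6 (Lift).** The *lift* $\mathfrak b(X)$ has universe $Y\times Z$, root $(1,c,\lambda_*)$, and action
$$(y,z)s=(ys,\;z\tau_{(y,s)})\qquad(s\in\{a,b\}),$$
where $\tau_e$ is the label of $e$ if $e$ is special and the identity otherwise.

Fixing the $Y$- and $\Lambda$-coordinates of all arguments of a relation on $\mathfrak b(X)$ gives a relation on $X$. We call these finitely many relations its *slices*. Throughout, defining formulas must be independent of $X$.

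**Lemma 7 (Transfer).** *Let $\mathfrak b$ be a block and let $X$ range over mazes.*

1. *The lift $\mathfrak b(X)$ is a maze whose girth is at least that of $Y$. Its root generates it under $a$ and $b$, without inverses.*
2. *A relation is first-order definable in $\mathfrak b(X)$ iff all its slices are first-order definable in $X$. Both translations are computable.*

*Proof.* (1) By (B2), every special edge can be bypassed along its $a$- or $b$-cycle. Thus $Y$ remains connected without its special edges, and each set $Y\times\{z\}$ is connected in the lift. The shifts generate a transitive group on $Z$, so the lift is connected. A word that fixes an element of the lift is trivial in $Y$, which gives the girth bound. Finally, $s^{6o(s)}$ acts trivially for $s\in\{a,b\}$, so inverses are positive powers.

(2) The slices of the atomic relations of $\mathfrak b(X)$ are quantifier-free definable in $X$. Induction on formulas gives one direction.

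For the converse, we define the coordinates inside the lift. Let $w\in\{a,ab\}$. By (B2), the word $w^{2o(w)}$ moves $(y,z)$ iff the $w$-cycle starting at $y$ contains the rotation edge, that is, iff $y\in y_*\langle w\rangle$. By (B3), both words move $(y,z)$ iff $y=y_*$. Hence $\{y_*\}\times Z$ is definable, and so is each of its translates $\{y\}\times Z$.

Fixed paths that avoid the special edges now define all maps $(y,z)\mapsto(y',z)$. Crossing a special edge then defines $(y,z)\mapsto(y,z\tau)$ for each operation $\tau$. An element lies in lane $\lambda$ iff it is moved by both $[\lambda,\mu,1]$ and $[\lambda,\mu',1]$, for fixed $\mu\ne\mu'$.

We have thus defined every copy $\{y\}\times X\times\{\lambda\}$ of $X$, the canonical bijections between the copies, and the maps $v\mapsto va$ and $v\mapsto vb$ on them. The root of $X$ is given by the root of the lift. Any formula for a slice can therefore be evaluated in one copy. ∎

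## 6 Register Elimination

This section proves the main step of the construction.

**Theorem 8 (Register Elimination).** *For every $k$-register system $\mathcal P$ with $k\ge1$, one can compute a block $\mathfrak b$ and a $(k-1)$-register system $\mathcal P'$ with the following property. For all mazes $X$, each slice of each reachability relation of $\mathcal P$ on $\mathfrak b(X)$ is defined by a computable first-order formula in $a,b,c$ and the reachability relations of $\mathcal P'$ on $X$. The girth of $Y$ can be made arbitrarily large.*

The proof distinguishes three kinds of configurations. If two registers are close, one of them can be stored relative to the other. If all are far apart and one is *mobile*, that register can be sent anywhere, so its position need not be stored. If all are far apart and none is mobile, the system can visit only boundedly many configurations before this changes.

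### 6.1 The Control Graph

By Lemma 3, there are $r$ and $g\ge 2r+2$ such that, for girth greater than $g$, every $\psi_{qq'}$ is equivalent to a Boolean combination of atoms $tu=t'$ with $|u|\le r$. We run $\mathcal P$ only on mazes of such girth.

Put $R=2r+2$, and treat the root as an additional register $x_0$ that never moves. A configuration is *spread* if $x_0,\dots,x_k$ are pairwise at distance greater than $R$.

For two spread configurations, the condition $\operatorname{dist}(x_i',x_j)\le r$ defines a partial matching between new and old registers. By storing a permutation of the registers in the state, we can rename them so that matched registers keep their numbers. The original reachability relations are finite unions of the new ones, with arguments permuted. We may therefore assume that every step between spread configurations satisfies
$$\operatorname{dist}(x_i',x_j)>r\quad\text{for all } i\ne j. \tag{1}$$

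The *type* of a pair of spread configurations satisfying (1) is the tuple $(u_1,\dots,u_k)$ defined as follows. The entry $u_i$ is the unique word of length at most $r$ with $x_i'=x_iu_i$, or $\infty$ if there is no such word. The type determines all relevant atoms. Hence there is a set $\Delta(q,q')$ of types such that the pair is a step iff its type belongs to $\Delta(q,q')$.

**Definition 9 (Control Graph).** The *control graph* has vertex set $Q$. It has an arc from $q$ to $q'$ labelled $\bar u\in F^k$ if all $|u_i|\le r+2$ and replacing each $u_i$ of length greater than $r$ by $\infty$ gives a type in $\Delta(q,q')$.

Let $H_{q,i}\le F$ be generated by the $i$-th labels of all closed walks at $q$. Register $i$ is *mobile* at $q$ if $H_{q,i}$ has finite index, and *immobile* otherwise. Register $0$ is immobile, with $H_{q,0}=1$.

In any finite digraph with group labels, the labels of closed walks at a vertex $q$ generate a finitely generated group. To see this, choose walks $P_v$ from $q$ to $v$ and $P_v'$ back, for each $v$ in the strongly connected component (SCC) of $q$. The walks $P_vP_v'$ and $P_v\,\varepsilon\,P_w'$, for arcs $\varepsilon$ from $v$ to $w$, supply generators. Moreover, the groups at different vertices of an SCC are conjugate. Thus each $H_{q,i}$ is finitely generated, and mobility is constant on each SCC. Mobility is decidable by Stallings folding [19].

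**Lemma 10 (Steps and Arcs).**

1. *If an arc from $q$ to $q'$ has label $\bar u$, and both $(q,\bar x)$ and $(q',\bar x\bar u)$ are spread, then they form a step.*
2. *If a step joins spread configurations $(q,\bar x)$ and $(q',\bar x')$, then there is an arc from $q$ to $q'$. If $q,q'$ lie in one SCC without mobile registers, then $\bar x'=\bar x\bar u$ for the label $\bar u$ of such an arc.*

*Proof.* (1) For $i\ne j$, we have $\operatorname{dist}(x_iu_i,x_j)>R-(r+2)=r$. If $|u_i|>r$, the girth bound excludes any word of length at most $r$ from $x_i$ to $x_iu_i$. Hence the type lies in $\Delta(q,q')$.

(2) Replacing each $\infty$ in the type by a word of length $r+1$ gives an arc. Suppose that $q,q'$ lie in one SCC and that the $i$-th entry of the type is $\infty$. Then all words of length $r+1$ or $r+2$ occur as $i$-th labels of arcs from $q$ to $q'$. So $H_{q,i}$ contains $uu'^{-1}$ for any two such words. In particular, it contains $a$ and $b$, and register $i$ is mobile. ∎

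### 6.2 The Choice of a Block

For a finite quotient $Y$ of $F$, the *product graph* has vertex set $Q\times Y^k$. It has an arc from $(q,\bar y)$ to $(q',\bar y\bar u)$ for every control arc from $q$ to $q'$, labelled $\bar u$, that lies within an SCC. Since $Y$ is finite, every such arc lies on a closed walk. The connected components of the product graph are therefore strongly connected.

Along a walk, each register traces a path in $Y$. Register $j$ *touches* an edge at the vertex $(q,\bar y)$ if some path of length at most $R$ from $y_j$ traverses that edge. Here $y_0=1$. Every edge traversed by a register along a walk is touched by it.

**Lemma 11 (Existence of Blocks).** *There are blocks with $|\Lambda|=3k+6$ and with $Y$ of arbitrarily large girth such that every component $\mathcal C$ of the product graph satisfies:*

- **Confinement.** *Each immobile register touches at most one special edge throughout $\mathcal C$.*
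- **Access.** *There is a vertex $\alpha\in\mathcal C$, called the hub, with the following property. For every mobile register $i$ and every shift or root swap $\tau$, there are an edge $e$ labelled $\tau$ and a closed walk $W_{i,\tau}$ at $\alpha$ along which register $i$ traverses $e$ an odd number of times and no mobile register touches any other special edge.*

The proof is in Appendix A. All conditions are decidable for a given block, so a suitable one can be found by search. Fix such a block $\mathfrak b$ with girth greater than $g$, and let $X$ be any maze.

### 6.3 Relocating Mobile Registers

Fix a component $\mathcal C$ with hub $\alpha$. A configuration of $\mathcal P$ on $\mathfrak b(X)$ that lies over $\alpha$ is determined by its $Z$-coordinates $\bar z$, where $z_0=(c,\lambda_*)$.

For an immobile register $j$, let $\sigma_j$ be the label of the special edge that it touches in $\mathcal C$, or the identity if there is none. The *territory* of $j$ is the orbit $z_j\langle\sigma_j\rangle$, which has at most three elements. The territory of a mobile register $j$ is $\{z_j\}$. The tuple $\bar z$ is *separated* if the territories of registers $0,\dots,k$ are pairwise disjoint.

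**Lemma 12 (Relocation at a Hub).** *Any two separated tuples over $\alpha$ that agree on the immobile registers are reachable from each other.*

*Proof.* Following $W_{i,\tau}$ permutes the tuples over $\alpha$. It applies $\tau$ to $z_i$, either $\tau$ or the identity to each other mobile coordinate, and a power of $\sigma_j$ to each immobile coordinate $z_j$. These choices depend only on the walk. We call this permutation a *move*. Its order divides six.

The move is *safe* at $\bar z$ if the orbits $z_j\langle\tau\rangle$ of the mobile registers and the territories of the immobile registers are all pairwise disjoint. At every vertex of the walk, a path of length at most $R$ from register $j$ has its $Z$-coordinates in the orbit assigned to $j$. So all configurations along a safe move are spread, and they form a run by Lemma 10(1). A safe move preserves these orbits. Repeating it five more times is therefore a run that undoes it.

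First suppose that the two tuples differ only at one mobile register $i$. Call a lane *free* for a tuple if it meets none of its territories. The territories of one tuple meet at most $3k+3$ lanes, and those of our two tuples together meet at most $3k+2$. Choose distinct lanes $\mu,\nu$ that are free for both. Starting from either tuple, proceed in three stages.

1. *Bring register $i$ to the root.* Let $z_i=(v,\lambda_0)$. Choose $s_1,\dots,s_m\in\{1,a^{\pm1},b^{\pm1}\}$ with $m\ge1$ and $vs_1\cdots s_m=c$. For $l=1,\dots,m$, apply the move for register $i$ and the shift $[\lambda_{l-1},\lambda_l,s_l]$. Take $\lambda_m=\mu$. For $l<m$, take a currently free lane $\lambda_l\notin\{\mu,\nu\}$. Each move is safe, because the shift sends distinct elements of lane $\lambda_{l-1}$ to distinct elements of a free lane. The tuple remains separated, although other registers may move too. Register $i$ ends at $(c,\mu)$, and $\nu$ is still free.

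2. *Detach register $i$.* Apply the move for register $i$ and the root swap $[\mu,\nu]$. It is safe and sends register $i$ to $(c,\nu)$. It fixes the other mobile registers, since none is at $(c,\mu)$ or $(c,\nu)$.

3. *Return the other registers.* Apply the inverses of the moves of stage 1 in reverse order. None of their shifts involves $\nu$, so register $i$ stays at $(c,\nu)$. The other registers have the same orbits as during the corresponding forward moves, and these orbits avoid $\nu$. Hence all these moves are safe.

At the end, register $i$ is at $(c,\nu)$ and all other mobile registers are at their initial positions. On an immobile register, stages 1 and 3 cancel, since powers of $\sigma_j$ commute. Only the effect of stage 2 remains, and it is the same for both starting tuples. Thus both tuples reach the same tuple by runs that can be undone.

In the general case, choose a separate lane for each mobile register that is free for both tuples. This requires at most three lanes per register in total, so there are enough. By the first case, we can move the mobile registers one at a time to fixed elements of these lanes. Both tuples are then mutually reachable with the same tuple. ∎

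We next extend relocation beyond the hub. Let $D$ bound the directed diameters of all components of the product graph, and put $\rho=R+22D(r+2)$. A configuration is *wide* if the $X$-coordinates $v_0=c,v_1,\dots,v_k$ of its registers are pairwise at distance greater than $\rho$ in $X$. A letter moves an $X$-coordinate by distance at most one, so wide configurations are spread.

**Lemma 13 (Relocation).** *Two wide configurations over the same vertex of the product graph that agree on all immobile registers are reachable from each other.*

*Proof.* Let $\gamma,\gamma'$ lie over the vertex $\beta$. Choose walks $P$ from $\beta$ to the hub of its component and $P'$ back, both of length at most $D$. By Confinement, $(PP')^6$ acts trivially on the immobile registers. Write this walk as $PP''$, where $P''$ has length at most $11D$.

Follow $P$ from $\gamma$ to obtain $\gamma_1$. Follow $P''$ backwards from $\gamma'$ to obtain $\gamma_2$. Along both walks, the $X$-coordinates stay pairwise more than $R$ apart. By Lemma 10(1), we obtain runs from $\gamma$ to $\gamma_1$ and from $\gamma_2$ to $\gamma'$.

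The configurations $\gamma_1,\gamma_2$ lie over the hub and agree on the immobile registers. They are separated, since $R\ge2$ and a territory extends at most distance one in $X$ from its register. Lemma 12 supplies a run from $\gamma_1$ to $\gamma_2$. The converse direction is symmetric. ∎

### 6.4 Removing a Register

Call a configuration *rigid* if it is wide and no register is mobile at its state. Put $L=|Q|(3|Y|)^k$.

**Lemma 14 (Rigid Runs).** *A run consisting of rigid configurations visits at most $L$ distinct configurations.*

*Proof.* By Lemma 10(2), the run follows the control graph, so it visits each SCC $S$ during a single interval. During that interval, it follows arcs of one component of the product graph. By Confinement, each $Z$-coordinate takes at most three values. This gives at most $|S|(3|Y|)^k$ configurations. Summing over $S$ proves the bound. ∎

*Proof of Theorem 8.* We give every non-rigid configuration at least one *name*, consisting of a tag from a finite set and a $(k-1)$-tuple over $X$. The tag records the state, all $Y$- and $\Lambda$-coordinates, and an index $i\ge1$. The tuple lists the $X$-coordinates other than $v_i$. There are two kinds of names.

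- If the configuration is not wide, then $v_i=v_ju$ for some $i\ge1$, $j\ne i$ and $|u|\le\rho$. The tag also records $j$ and $u$. Such a name denotes exactly one configuration.
- If the configuration is wide and register $i$ is mobile, nothing more is recorded. Such a name denotes all wide configurations with the given data.

By Lemma 13, configurations with a common name are reachable from each other.

Write $\gamma\rightsquigarrow\gamma'$ if $\mathcal P$ has a run of at most $L+1$ steps from $\gamma$ to $\gamma'$. The states of $\mathcal P'$ are the tags. It has a step between two names iff they denote configurations $\gamma,\gamma'$ with $\gamma\rightsquigarrow\gamma'$. By Lemma 7(2), this condition is first-order in $X$. Thus $\mathcal P'$ is a $(k-1)$-register system.

We claim that $\gamma$ reaches $\gamma'$ in $\mathcal P$ iff one of the following holds:

- $\gamma\rightsquigarrow\gamma'$;
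- there are configurations $\delta,\delta'$ with $\gamma\rightsquigarrow\delta$ and $\delta'\rightsquigarrow\gamma'$ such that a name of $\delta$ reaches a name of $\delta'$ in $\mathcal P'$.

Either condition is sufficient, because configurations with a common name are mutually reachable. Conversely, take a shortest run from $\gamma$ to $\gamma'$. It repeats no configuration, so by Lemma 14 it has at most $L$ consecutive rigid configurations. If all its configurations are rigid, the first condition holds. Otherwise, naming its non-rigid configurations in order establishes the second.

Slice by slice, this characterization is the required first-order formula. ∎

## 7 Collapse and Relative Completeness

For a sequence $\sigma=\mathfrak b_1\cdots\mathfrak b_n$ of blocks, write $\sigma(X)=\mathfrak b_1(\cdots\mathfrak b_n(X)\cdots)$. We say that $\sigma$ *settles* a formula $\varphi$ if some first-order formula is equivalent to $\varphi$ on $\sigma(X)$ for all mazes $X$. Every extension $\sigma\sigma'$ then settles $\varphi$ as well, because $\sigma'(X)$ is again a maze.

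**Lemma 15 (Settling a Formula).** *For every sequence $\sigma$ and every FO(TC) formula $\varphi$, one can compute an extension of $\sigma$ that settles $\varphi$, together with the equivalent first-order formula.*

*Proof.* We first show that for every $k$-register system there is a sequence $\sigma'$ such that its reachability relations are first-order definable on all $\sigma'(X)$. For $k=0$, reachability is a Boolean combination of finitely many sentences. For $k\ge1$, take $\mathfrak b$ and $\mathcal P'$ from Theorem 8, and let $\sigma''$ be the sequence that induction provides for $\mathcal P'$. All slices are then first-order definable in $\sigma''(X)$. By Lemma 7(2), the sequence $\sigma'=\mathfrak b\sigma''$ works.

Now use induction on $\varphi$. Atoms, connectives and quantifiers are immediate. Suppose that $\varphi$ is the transitive closure of $\psi$. After extending $\sigma$, we may take $\psi$ to be first-order on all $\sigma(X)$. Storing parameters in additional registers turns its closure into a reachability relation on $\sigma(X)$.

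By repeated use of Lemma 7(2), with the block coordinates stored in the state, the slices of this relation are reachability relations of a register system on $X$. Choose $\sigma'$ for this system as above. Transferring the resulting formulas back along $\sigma$ shows that $\sigma\sigma'$ settles $\varphi$. ∎

A diagonal construction now treats all formulas at once.

**Theorem 16 (Collapse).** *There are an infinite maze $U$ and finite mazes $X_1,X_2,\dots$ with $|X_n|\to\infty$ such that:*

1. *Each of them is generated by $c$ under $a$ and $b$, and $a$ has no fixed point.*
2. *For every FO(TC) formula there is a first-order formula equivalent to it on $U$ and on all but finitely many $X_n$.*
3. *The FO(TC) theory of $U$ is decidable.*

*Proof.* Enumerate the FO(TC) formulas effectively. For each in turn, extend the current sequence of blocks so that it settles the formula.

Then append one more block. If the formula is a sentence, choose this block as follows. By Lemma 7(2), its truth in the current lift of $X$ is expressed by a first-order sentence about $X$. By Lemma 3, that sentence has a fixed, computable truth value on all mazes of sufficiently large girth. Choose a block that enforces this girth.

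We obtain a computable infinite sequence $\mathfrak b_1,\mathfrak b_2,\dots$ of blocks of girth greater than one. Let $\bullet$ be the one-element maze, and put $X_n=\mathfrak b_1\cdots\mathfrak b_n(\bullet)$.

For the infinite maze, fix a nonprincipal ultrafilter on $\mathbb N$. Let $U_n$ be the orbit of the root in the ultraproduct, over $m>n$, of the mazes $\mathfrak b_{n+1}\cdots\mathfrak b_m(\bullet)$. Lifting commutes with ultraproducts, since it is defined by quantifier-free formulas on finitely many copies. It also commutes with passing to the orbit of the root, by Definition 6 and Lemma 7(1). Hence $U_{n-1}\cong\mathfrak b_n(U_n)$.

The maze $U=U_0$ is therefore isomorphic to $\mathfrak b_1\cdots\mathfrak b_n(U_n)$ for every $n$. In particular, it is infinite. Claim (1) follows from Lemma 7(1). Claim (2) holds because every formula is settled by an initial segment of the sequence. For (3), run the construction until it fixes the truth value of the given sentence. ∎

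The collapse gives the hypothesis of Cook's completeness theorem without any coding of sequences.

**Corollary 17 (Expressiveness without Arithmetic).** *The structure $U$ is infinite, all its elements are denoted by closed terms, and it is expressive for regular programs with wildcards. Its first-order theory is decidable, so it does not interpret $(\mathbb N,+,\cdot)$.*

*Proof.* The weakest liberal precondition $\neg\langle\alpha\rangle\neg\varphi$ translates into FO(TC), and hence into first-order logic on $U$. The remaining claims follow from Theorem 16(1) and (3). ∎

## 8 The Separation

We return to the program of Section 2.

**Theorem 18 (Wildcards Cannot Replace Recursion).** *Let $\Sigma$ be a vocabulary with two unary function symbols or with a function symbol of arity at least two. Some formula of deterministic DL(stk) over $\Sigma$ is not equivalent to any formula of DL(wild) with rich tests. This holds already on one infinite structure, and also over finite structures. The same is true for deterministic DL(array) and deterministic DL(r.e.).*

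*Proof.* First let $\Sigma=\{a,b,c\}$. By Section 2 and Theorem 16(1), the formula $\mathit{ord}$ defines a linear order on $U$ and on every $X_n$. It has an equivalent in each of the three logics. By Theorem 16(2), any DL(wild) formula is equivalent to a first-order formula on $U$ and on almost all $X_n$. By Lemma 4, it defines a linear order neither on $U$ nor on $X_n$ for large $n$.

If $\Sigma$ has no constant, supply the root through a free variable. If $\Sigma$ has a function symbol $h$ of arity at least two, interpret it by
$$h(x,y,\dots)=\begin{cases}xa&\text{if }x=y,\\ xb&\text{otherwise.}\end{cases}$$
Since $xa\ne x$, we have $xa=h(x,x,\dots,x)$ and $xb=h(x,xa,x,\dots,x)$. So the program can be written with $h$ alone.

Interpret all remaining relations as empty, all remaining functions as first projections, and all constants as the root. Every symbol is then first-order definable in the maze. Thus DL(wild) over $\Sigma$ still translates into FO(TC) over $\{a,b,c\}$, and the same argument applies. ∎

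**Limitations.** Our mazes need two generators. The argument does not cover vocabularies whose only function symbol of positive arity is a single unary one, where comparisons between dynamic logics are tied to open questions of complexity theory [11, 22]. The mazes $X_n$ carry no built-in order, so the result does not separate nondeterministic logarithmic space from polynomial time. We have also made no attempt to keep the blocks small.

## 9 Conclusion

No standard dynamic logic with unbounded memory is reducible to DL(wild). Together with the known converse, this makes unbounded memory and unbounded nondeterminism incomparable. The proof builds one structure on which every iteration over first-order definable steps has a first-order effect, while recursion still enumerates all elements. Each layer of that structure removes one register from one program, and does so for an arbitrary underlying maze, which is what allows the layers to be composed. The same structure shows that Cook's expressiveness condition for nondeterministic regular programs does not force the data to define arithmetic.

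## A Proof of Lemma 11

We choose $Y$ so that immobile registers have small orbits and the components of the product graph have small diameter. Randomly placed special edges then satisfy all requirements.

We use two classical facts. Every finitely generated subgroup of $F$ is an intersection of subgroups of finite index (M. Hall [10]). A subgroup of index $m$ in a free group of rank $h$ has rank $1+m(h-1)$ (Schreier's formula).

### A.1 The Group

Let $\mathcal H$ consist of $\langle a\rangle$, $\langle b\rangle$, $\langle ab\rangle$ and all groups $H_{q,j}$ of immobile registers, including the trivial group. All of these are finitely generated and have infinite index. By Hall's theorem, each lies in subgroups of arbitrarily large finite index. Taking intersections and a normal core, we obtain a normal subgroup $N\le F$ of finite index $n$ such that:

- $N$ contains no nontrivial word of length at most the prescribed girth bound;
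- $N\le H_{q,i}$ whenever register $i$ is mobile at $q$;
- $[F:HN]\ge\operatorname{rank}H$ for all $H\in\mathcal H$.

The rank of $N$ is $d=n+1\ge2$. For a prime $p$, put
$$M=[N,N]N^p,\qquad Y=F/M,\qquad V=N/M\cong(\mathbb Z/p)^d .$$
Then $|Y|=np^d$, and $Y$ has the required girth. We let $p$ tend to infinity. Constants in $O(\cdot)$ are independent of $p$.

**Small orbits.** For $H\in\mathcal H$, let $\overline H$ be its image in $Y$. Schreier's formula gives
$$\operatorname{rank}(H\cap N)\le[H:H\cap N]\operatorname{rank}H=\frac{n\operatorname{rank}H}{[F:HN]}\le d-1 .$$
Consequently,
$$|\overline H|\le np^{d-1}. \tag{2}$$

**Condition (B3).** A word lies in $M$ iff it traces a closed path in the Cayley graph of $F/N$ whose net number of traversals of each edge is divisible by $p$.

Suppose $(ab)^ja^{-i}\in M$ with $j\ge0$. Write $j=j_1n_0+j_0$, where $n_0$ is the order of $ab$ in $F/N$ and $0\le j_0<n_0$. The path traverses $j_0$ of the $b$-edges of the $ab$-cycle $j_1+1$ times, and the remaining $n_0-j_0$ such edges $j_1$ times. Hence $p$ divides $j_1$ and $j_0=0$. It follows that $(ab)^j\in M$, which proves (B3).

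### A.2 Components of the Product Graph

**Symmetry.** Let $\mathcal C$ be a component, and fix a vertex $(q,\bar y^\circ)\in\mathcal C$. The labels of closed walks at $q$ form a submonoid, and hence a subgroup, $G$ of $Y^k$. The set $\Omega$ of vertices of $\mathcal C$ with state $q$ is $\{q\}\times\bar y^\circ G$.

Left multiplication by $Y^k$ acts by automorphisms on the product graph. The subgroup $K=\bar y^\circ G(\bar y^\circ)^{-1}$ preserves $\mathcal C$ and acts freely and transitively on $\Omega$. For mobile $i$, its $i$-th projection $K_i$ contains the normal subgroup $V$. The group $V$ acts freely on the edges of $Y$ by left multiplication, with $2n$ orbits of size $p^d$.

**Diameter.** We show that $D=O(p)$. Consider the product graph formed with $F/N$ in place of $Y$, which is independent of $p$. At each of its vertices, the labels of closed walks map onto a subgroup of $V^k$. This subgroup is generated by the labels of a fixed finite set of closed walks. Since $V^k$ is abelian of exponent $p$, each element of the subgroup is the label of a closed walk of length $O(p)$.

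Given $\beta,\beta'\in\mathcal C$, a walk of length $O(1)$ leads from $\beta$ to a vertex $\beta''$ that agrees with $\beta'$ modulo $V$. Any walk from $\beta''$ to $\beta'$ is closed modulo $V$, and can therefore be replaced by one of length $O(p)$.

**Odd traversals.** For mobile $i$, let $E_i$ be the set of edges that register $i$ traverses an odd number of times along some closed walk in $\mathcal C$. We claim that $E_i\ne\emptyset$ for large $p$.

Let $M'=[M,M]M^2$. This normal subgroup of $F$ consists of the words in $M$ that traverse every edge of $Y$ an even number of times. Since $M$ has rank $|Y|+1$, we have $[M:M']=2^{|Y|+1}$.

Map each closed walk at $q$, with label $\bar u$, to $(\bar u,u_i)\in Y^k\times F/M'$. The image is a finite group $\widehat G$. If $E_i$ were empty, then $\widehat G$ would project injectively to $Y^k$. But its other projection contains $M/M'$, because $M\le H_{q,i}$. This would give $2^{|Y|+1}\le|Y|^k$, which fails for large $p$.

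The set $E_i$ is $K_i$-invariant, so it contains a whole $V$-orbit of edges.

**Short odd walks.** For every $\alpha\in\Omega$ and $e\in E_i$, there is a closed walk at $\alpha$ of length at most $2D+1$ along which register $i$ traverses $e$ an odd number of times.

To see this, choose walks $P_\beta$ from $\alpha$ to each $\beta\in\mathcal C$ and $P'_\beta$ back, of length at most $D$. Suppose that all walks $P_\beta P'_\beta$ and $P_\beta\,\varepsilon\,P'_{\beta'}$, for arcs $\varepsilon$ from $\beta$ to $\beta'$, had even parity. Then the parity of $\varepsilon$ would be the sum of the parities of $P_\beta$ and $P_{\beta'}$. Every closed walk would be even, contradicting $e\in E_i$.

Choose such walks at one vertex of $\Omega$ and translate them by $K$. This gives walks $W(\alpha,i,e)$ satisfying
$$W(\kappa\alpha,i,\kappa_ie)=\kappa\,W(\alpha,i,e)\qquad(\kappa\in K). \tag{3}$$

### A.3 Random Special Edges

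Take $3k+6$ lanes, with any distinguished lane and any fixed-point-free permutation of order three. Form an index set $I$ as follows. For every shift or root swap and every $V$-orbit of edges, it has $4k+2$ indices. It has one further index for the rotation, assigned to an orbit of $a$-edges. The size of $I$ is independent of $p$.

For each index, independently choose a uniformly random edge in its orbit and label it with the operation of that index.

**Confinement, (B1) and (B2).** Put $C=R+(r+2)|Q|$, and let $B\subseteq Y$ be the ball of radius $C$ around $1$. If two tails $y,y'$ are within distance $C$ of the same left coset of $\overline H$, where $H\in\mathcal H$, then $y'\in yB\overline HB$. By (2), this set has size $O(p^{d-1})$. Each chosen tail is uniform on a set of size $p^d$. Therefore, with probability $1-O(1/p)$:

> (∗) For every $H\in\mathcal H$ and every left coset of $\overline H$, at most one index has its tail within distance $C$ of that coset.

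Assume (∗). Applied to the trivial group, it shows that the chosen edges are distinct, which gives (B1). Applied to $\langle a\rangle$, $\langle b\rangle$ and $\langle ab\rangle$, it gives (B2).

Every vertex of $\mathcal C$ reaches $\Omega$ in fewer than $|Q|$ arcs. Hence all edges touched by an immobile register $j$ have their tails within distance $C$ of $y_j^\circ\overline{H_{q,j}}$. This proves Confinement.

**Access.** Fix a component $\mathcal C$ and the walks in (3), all independently of the random choices. For mobile registers $i,j$ and edges $e,e'$, let $f_{ij}(e,e')$ be the fraction of $\alpha\in\Omega$ for which register $j$ touches $e'$ along $W(\alpha,i,e)$. Set it to zero if $e\notin E_i$.

Each walk has length $O(p)$, so every row sum of $f_{ij}$ is $O(p)$. By (3), we have $f_{ij}(\kappa_ie,\kappa_je')=f_{ij}(e,e')$. Since $V\le K_j$, the column sums are constant on $V$-orbits. Their total is $2np^d\cdot O(p)$, so every column sum is also $O(p)$.

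Put $\eta=1/(k^2|I|^2)$. Say that $e$ and $e'$ *conflict* if $f_{ij}(e,e')\ge\eta$ or $f_{ij}(e',e)\ge\eta$ for some mobile $i,j$. The row and column bounds show that each edge conflicts with $O(p)$ edges. Join two distinct indices if their chosen edges conflict.

If at least $4k+2$ indices are non-isolated in this graph, then it contains a forest with $2k+1$ links. There are $O(1)$ possible forests on $I$. Revealing the choices from the roots of a given forest outwards shows that it occurs with probability $O(p^{-(d-1)(2k+1)})$.

There are at most $|Q||Y|^k=O(p^{dk})$ components, and
$$(d-1)(2k+1)-dk=k(d-2)+d-1\ge1 .$$
Thus, with probability $1-O(1/p)$, every component has fewer than $4k+2$ non-isolated indices. For large $p$, fix a choice of special edges with both this property and (∗).

It remains to find a hub in each component. For every mobile $i$ and every shift or root swap $\tau$, there are $4k+2$ indices for $\tau$ in a $V$-orbit contained in $E_i$. One of them is isolated. Let $e_{i,\tau}$ be its edge.

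Choose $\alpha\in\Omega$ uniformly at random. For a given pair $(i,\tau)$, a mobile register $j$, and a special edge $e'\ne e_{i,\tau}$, the probability that $j$ touches $e'$ along $W(\alpha,i,e_{i,\tau})$ is less than $\eta$. There are at most $k^2|I|^2=1/\eta$ such events, so some $\alpha$ avoids all of them. This vertex is a hub, with $W_{i,\tau}=W(\alpha,i,e_{i,\tau})$. ∎
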